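\documentclass[11pt]{amsart}
\usepackage{amssymb,palatino}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\red}[1]{/\!/_{#1}\,T}

\begin{document}

\title[Quantization of $b$-symplectic manifolds by reflection]{On the finiteness of the formal quantization of $b$-symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Guillemin, Miranda and Weitsman: a compact integral $b$-symplectic manifold with a Hamiltonian torus action of nonzero modular weight has finite dimensional formal geometric quantization. The flow of one explicit vector field defines a reflection in the singular hypersurface, and this reflection cancels all but finitely many multiplicities.
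\end{abstract}
\maketitle

\section{Introduction}

Let a torus $T$ act in a Hamiltonian way on a prequantized symplectic manifold. If the manifold is compact, its quantization is the index of a Dirac operator, and the multiplicity of a weight in this index is the quantization of the reduced space at that weight \cite{MS}. The second description still makes sense on a noncompact manifold with proper moment map, where it serves as a definition \cite{Wei}. The resulting \emph{formal geometric quantization} has finite multiplicities, but as a rule it has infinitely many weights.

Guillemin, Miranda and Weitsman \cite{GMW1} carried this definition over to a compact manifold $M$ whose symplectic form has a logarithmic pole along a hypersurface $Z$, and found that only finitely many weights survive. Their idea, which we keep, is that the reduced spaces on the two sides of $Z$ cancel. To exhibit the cancellation they fibre $Z$ over a circle, trivialize the fibration, split the torus, and apply Moser's method twice to reach a product model. In the sequel \cite{GMW2} they first pass to a circle action, using the fact that quantization commutes with reduction, and then appeal to a normal form. Finiteness also follows from the stronger theorem of Braverman, Loizides and Song \cite{BLS} that the formal quantization is a Fredholm index. That theorem rests on the analysis of Ma and Zhang \cite{MZ}; it has been extended in \cite{LLSS,H}.

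The purpose of this note is to obtain the cancellation from a direct computation. Near $Z$ we write a component of the moment map as $\log|t|$, take the vector field symplectically dual to the residue of the form, and divide it by $t$. The result is smooth and transverse to $Z$. Reflection along its flow lines preserves the symplectic form, the moment map and the line bundle, and it reverses orientation. The theorem follows at once.

The argument uses an invariant tubular neighborhood, Cartan's formula and the flow of a vector field. It needs no Moser theorem, no information on the leaves of $Z$, no splitting of $T$, and no theorem on indices or on quantization and reduction. Orbifold quotients and singular values need no separate treatment. Sections 2--4 contain only definitions; the proof consists of Lemma \ref{reflection} and the few lines following Theorem \ref{finite}.

The expression for the form that appears in the lemma is a known one, usually obtained by Moser's method; see \cite{GMP} and \cite[\S 2.2]{BLS}. The idea of letting an Euler-like vector field choose the tubular neighborhood is due to Bursztyn, Lima and Meinrenken \cite{BLM}. What we add is the observation that here such a field can be written down so as to straighten the form and the whole moment map in one step.

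\section{$b$-symplectic manifolds}

Throughout, $M$ is a compact, connected, oriented manifold of dimension $2n$, and $Z=f^{-1}(0)$ is a hypersurface along which $df\neq0$. The vector fields tangent to $Z$ are the sections of a vector bundle ${}^bTM$. In local coordinates $(f,x_2,\dots,x_{2n})$ it has the frame $f\partial_f,\partial_{x_2},\dots,\partial_{x_{2n}}$. A \emph{$b$-symplectic form} \cite{GMP} is a closed two-form
\begin{equation}\label{form}
\omega=\frac{df}{f}\wedge\mu+\gamma,\qquad \mu\in\Omega^1(M),\quad\gamma\in\Omega^2(M),
\end{equation}
which is nondegenerate on ${}^bTM$.

The pullback $\mu_Z$ of $\mu$ to $Z$ is the \emph{residue} of $\omega$. It depends only on $\omega$, since $f\omega=df\wedge\mu$ at the points of $Z$, and a change of $f$ rescales $f\omega$ and $df$ there by the same factor. It is closed, since $df\wedge d\mu=f\,d\gamma$ vanishes at the points of $Z$.

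As in \cite{GMW1}, $\omega$ is \emph{integral} if both components of its class in ${}^bH^2(M)\cong H^2(M,\R)\oplus H^1(Z,\R)$ are integral. We write $M-Z=M_+\sqcup M_-$, where $\omega^n$ is positive on $M_+$ and negative on $M_-$ with respect to the orientation of $M$.

\section{Torus actions}

An action of a torus $T$ on $M$ preserving $Z$ and $\omega$ is \emph{Hamiltonian} if there is an invariant map $\phi:M-Z\to\ft^*$ whose components satisfy
\[
\iota(Y_M)\,\omega=d\phi^Y,\qquad Y\in\ft,
\]
and which near each connected component $Z_i$ of $Z$ has the form
\begin{equation}\label{moment}
\phi=v_i\log|f|+g,
\end{equation}
with $v_i\in\ft^*$ and $g$ smooth across $Z_i$. The $v_i$ are the \emph{modular weights} \cite{GMPS}. The action has \emph{nonzero modular weight} if every $v_i$ is nonzero. In that case $|\phi|\to\infty$ at $Z$, so $\phi$ is proper on $M_+$ and on $M_-$.

\section{Formal geometric quantization}

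\subsection{Hamiltonian $T$-spaces with proper moment map}

Let $(P,\omega,\phi)$ be such a space, prequantized by an equivariant line bundle $\cL$, and let $\alpha$ be a weight of $T$. If $\alpha$ is a regular value of $\phi$, then $Q(P\red\alpha)\in\Z$ is the index of the spin-$\C$ Dirac operator on the compact symplectic orbifold $\phi^{-1}(\alpha)/T$, with coefficients in the bundle induced by $\cL\otimes\C_{-\alpha}$. If $\alpha$ is singular, one uses the shift desingularization of \cite{MS}: each connected component of the level set is replaced by a nearby nonempty generic level, and the coefficients are still induced by $\cL\otimes\C_{-\alpha}$.

We need just one feature of this definition.
\begin{itemize}
\item[$(*)$] For any open set $B\ni\alpha$, the integer $Q(P\red\alpha)$ depends only on the isomorphism class of the Hamiltonian $T$-space $\phi^{-1}(B)$ together with its equivariant line bundle.
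\end{itemize}
Indeed, nothing outside $\phi^{-1}(B)$ enters the construction, and the connection on $\cL$ affects only the lower order terms of the operator.

\subsection{$b$-symplectic manifolds}

Let $M$ be integral, with a Hamiltonian action of nonzero modular weight. Integrality provides a line bundle $\cL$ on all of $M$, with a connection of curvature $\omega$ over $M-Z$. As always in equivariant quantization, we fix a lift of the action to $\cL$ and normalize $\phi$ to be the moment map of this lift. (Remark \ref{existence} recalls why these data exist.)

\begin{Definition}[\cite{GMW1,GMW2}]\label{def}
The \emph{formal geometric quantization} $Q(M)$ is the virtual $T$-module in which the weight $\alpha$ has multiplicity
\[
Q(M)^\alpha=Q(M_+\red\alpha)-Q(M_-\red\alpha).
\]
\end{Definition}

The minus sign is the orientation convention of \cite[\S 6]{GMW1}, spelled out in \cite[\S 3]{GMW2}. Those papers also characterize $Q(M)$ through the reductions of $M\times N$, for $N$ a compact Hamiltonian $T$-space. Taking $N$ to be a point with moment map $-\alpha$ gives the formula above.

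\section{Reflection symmetry}

\begin{Lemma}\label{reflection}
Suppose that $v_i\neq0$. Then $Z_i$ has arbitrarily small invariant open neighborhoods $U_i$ carrying an orientation reversing, $T$-equivariant involution $\rho$ which fixes $Z_i$ and satisfies
\[
\rho^*\omega=\omega,\qquad \rho^*\phi=\phi,\qquad \rho^*\cL\cong\cL\ \text{ equivariantly}.
\]
\end{Lemma}

\begin{proof}
Write $v=v_i$. We work in a small invariant tubular neighborhood of $Z_i$, with equivariant projection $r$ onto $Z_i$. Choose $X\in\ft$ with $v(X)=1$, and with $g$ as in \eqref{moment} put
\[
t=f\exp(g^X),\qquad \theta=r^*\mu_Z .
\]
Then $t$ is a defining function for $Z_i$ with $\log|t|=\phi^X$. It is invariant, because $\phi^X$ is invariant and $T$ is connected. The one-form $\theta$ is closed and invariant. Define $\sigma$ and $\psi$ by
\begin{equation}\label{split}
\omega=\frac{dt}{t}\wedge\theta+\sigma,\qquad \phi=v\log|t|+\psi .
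\end{equation}
Both are smooth across $Z_i$. Indeed $\psi=g-g^Xv$, while
\[
\sigma=f^{-1}\,df\wedge(\mu-\theta)+\gamma-dg^X\wedge\theta,
\]
and $df\wedge(\mu-\theta)$ vanishes at the points of $Z_i$. Also $\sigma$ is closed. Comparing the poles on the two sides of $\iota(Y_M)\omega=d\phi^Y$ gives $\theta(Y_M)=-v(Y)$ on $Z_i$. Since $r$ is equivariant, this holds on the whole neighborhood.

Let $V$ be the section of ${}^bTM$ defined by $\iota(V)\omega=\theta$. It is invariant, and
\[
\theta(V)=\omega(V,V)=0,\qquad V\phi^Y=\omega(Y_M,V)=-\theta(Y_M)=v(Y).
\]
Taking $Y=X$ gives $Vt=t$, and then \eqref{split} gives $V\psi=0$ and $\iota(V)\sigma=0$.

At a point $p\in Z_i$, the element $t\partial_t$ of ${}^bT_pM$ annihilates smooth forms, so $\iota(t\partial_t)\omega=\theta$ at $p$ by \eqref{split}. By nondegeneracy $V_p=t\partial_t$. Thus $V$, as an ordinary vector field, vanishes on $Z_i$. Hence $W=V/t$ is a smooth invariant vector field, and by continuity
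\begin{equation}\label{W}
Wt=1,\qquad W\psi=0,\qquad \iota(W)\theta=0,\qquad \iota(W)\sigma=0 .
\end{equation}

Since $Z_i$ is compact, the flow of $W$ identifies $Z_i\times(-\epsilon,\epsilon)$ equivariantly with a neighborhood $U_i$ of $Z_i$, for all small $\epsilon$. The second coordinate is $t$, and $W=\partial_t$. The forms $\theta$ and $\sigma$ are closed, so \eqref{W} and Cartan's formula show that $\psi$, $\theta$ and $\sigma$ are pulled back from $Z_i$. By \eqref{split}, the orientation reversing map
\[
\rho(z,t)=(z,-t)
\]
preserves $\omega$ and $\phi$. Finally, choose any invariant connection on $\cL|_{U_i}$ that is smooth across $Z_i$. Parallel transport along the segment from $(z,t)$ to $(z,-t)$ lifts $\rho$ equivariantly to $\cL$.
\end{proof}

\section{Finiteness of the formal quantization}

\begin{Theorem}[Guillemin--Miranda--Weitsman]\label{finite}
If a torus $T$ acts on a compact integral $b$-symplectic manifold $M$, and the action is Hamiltonian with nonzero modular weight, then the virtual $T$-module $Q(M)$ is finite dimensional.
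\end{Theorem}

\begin{proof}
Choose disjoint neighborhoods $U_i$ as in Lemma \ref{reflection}, and let $U$ be their union. The involution $\rho$ of $U$ preserves $\omega^n$ and reverses the orientation, so it exchanges $U\cap M_+$ and $U\cap M_-$.

The set $K=\phi(M-U)$ is compact. Its complement $B\subset\ft^*$ is open, and $\phi^{-1}(B)\subset U$. Therefore $\rho$ restricts to an isomorphism
\[
\phi^{-1}(B)\cap M_+\ \cong\ \phi^{-1}(B)\cap M_-
\]
of Hamiltonian $T$-spaces with equivariant line bundles. By $(*)$, we have $Q(M)^\alpha=0$ for every weight $\alpha\in B$, regular or singular. The remaining weights lie in $K$, so there are finitely many of them, and each has finite multiplicity.
\end{proof}

We close with two remarks on the hypotheses. Neither is used in the proof.

\begin{Remark}\label{existence}
The data of \S 4.2 come from the usual construction. Let $h$ be an invariant smooth function on $M-Z$ which equals $\log|t|$ near $Z$ and vanishes outside a compact subset of $U$. Then $\omega_0=\omega-d(h\theta)$ is a smooth closed form on $M$, representing the component of $[\omega]$ in $H^2(M,\R)$. It has the smooth moment map $\phi_0$ equal to $\phi-hv_i$ on $U_i$ and to $\phi$ elsewhere.

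Take a line bundle $\cL\to M$ with a unitary connection of curvature $\omega_0$. Kostant's formula lifts the action of $\ft$ to $\cL$, preserving the connection. Since $M$ is connected, the kernel of $\exp:\ft\to T$ then acts through a character. Adding a suitable constant to $\phi$ makes this character trivial, so that $T$ acts. Adding $h\theta$ to the connection form gives a connection over $M-Z$ with curvature $\omega$ and moment map $\phi$. As in \cite{BLS}, the integrality of $[\mu_Z]$ is never needed.
\end{Remark}

\begin{Remark}\label{example}
Let $N$ be the quotient of $(\R^2/\Z^2)\times\R$ by $(x,y,u+1)\sim(-x,-y,u)$, and put
\[
M=N\times(\R/2\pi\Z),\qquad \omega=\frac{ds}{\sin s}\wedge du+dx\wedge dy,
\]
where $s$ is the coordinate on the last factor. Let $T=\R/2\Z$ translate $u$, with moment map $-\log|\tan(s/2)|$. The hypotheses of Theorem \ref{finite} hold. Here $Z$ consists of two copies of $N$, whose first Betti number is $1$, so a component of $Z$ is not the product of a circle and a leaf $\R^2/\Z^2$. Thus Lemma \ref{reflection} applies in cases where the product model in the first arXiv version of \cite{GMW1} is available only on a finite cover; compare \cite{BKM}.

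The example also shows why the action must be lifted to $\cL$ over all of $M$, and not over $M_+$ and $M_-$ independently. Every reduced space of $M_\pm$ is the orbifold $(\R^2/\Z^2)/\{\pm1\}$. A leaf has one dimensional quantization, on which $\Z/2\Z\subset T$ acts by a sign, so $M_+$ and $M_-$ each contribute every second weight once. Adding a suitable multiple of $du$ to the connection form over $M_+$ alone, while keeping $\omega$ and $\phi$, would twist the Kostant lift there by a generating character of $T$. Every weight would then have multiplicity $\pm1$.
\end{Remark}

\end{document}
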